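\documentclass[a4paper,12pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\SDiff}{\mathrm{SDiff}}
\newcommand{\C}{\mathcal C}

\title{Coadjoint orbits for symplectomorphism groups\\ of surfaces via one linear equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of I.~Kirillov's classification of generic coadjoint orbits for the
symplectomorphism group of a compact surface, whose boundary may be non-empty. The classification of
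simple Morse functions under this group is obtained along the way.
\end{abstract}

\tableofcontents

\section{Introduction}

An ideal fluid on a surface evolves inside one coadjoint orbit of the group of area-preserving
diffeomorphisms. This leads to the problem of describing these orbits, see \cite[Section I.5]{AK}.
Generic orbits were classified in \cite{IKM,IKcas} for closed surfaces, in \cite{IKsteady} for
vorticity functions constant on the boundary, and by Kirillov \cite{K} for all compact oriented
surfaces. Closed non-orientable surfaces are treated in \cite{IKK}. We give new proofs of the two
classification theorems of \cite{K}:
\begin{enumerate}
\item Simple Morse functions are classified by measured Reeb graphs (Theorem~\ref{thm:functions}).
\item Generic coadjoint orbits are classified by augmented circulation graphs
(Theorem~\ref{thm:orbits}).
\end{enumerate}

The earlier proofs assemble a symplectomorphism from pieces. In \cite{IKM} this rests on the
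classification of Morse fibrations \cite{DMT}. In \cite{K} it rests on symplectic normal forms at
interior and boundary points \cite{CV,Kmd,Ko}, and on two further theorems which remove flat terms from
these normal forms, one of them from \cite{T}. The local maps are then extended, glued, and corrected by
a second symplectomorphism. The existence part of \cite{K} also uses \cite{HP} and the classification
in \cite{IKsteady}.

We use none of these results. We first match the two functions by a diffeomorphism which ignores area;
this needs only the Morse lemma. We are left with one function $F$ and two area forms $\omega_0,\omega_1$
giving the same measure on the Reeb graph. The main step is to solve on the whole surface the linear
equation
\begin{equation}\label{eq:main}
dF\wedge du=\omega_1-\omega_0,\qquad u|_{\partial M}=0 .
\end{equation}
By linearity, local solutions can be glued by a partition of unity on the graph. For a suitable
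solution $u$, a single Moser flow matches the area forms and the cosets of $1$-forms at once.

Several ingredients are known. The reduction to an equation like \eqref{eq:main} by Moser's method
\cite{M} is standard in the local theory \cite{CV,Fr,BGK,MV}. Closest to our approach is the work of
Kudryavtseva and Martynchuk \cite{KM}, who use it to show that action variables determine elliptic,
hyperbolic and cusp singularities. At interior points, our Lemma~\ref{lem:local} is the linear step of the
isochore Morse lemma, and we include its classical proof \cite{CV,GS}. At boundary points it is the
linear counterpart of \cite{Kmd,Ko}. Cutting a neighbourhood of a singular level into a cross and bands
is familiar from the theory of atoms \cite{BF}, and Lemma~\ref{lem:lift} is a variant of the smooth
classification in \cite{HP}. The invariants, and the idea of changing a cohomology class by twisting
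along closed levels, are due to \cite{IKM,K}. Our contribution is the global solution of
\eqref{eq:main} and the resulting route to both theorems.

Section~\ref{section:local} treats the linear equation near a singular point.
Section~\ref{section:global} solves it globally and classifies functions.
Section~\ref{section:orbits} classifies orbits, and Section~\ref{section:conclusion} contains final
comments. A few points in the printed description of the admissible graphs in \cite{K} need correction;
they are listed in Remark~\ref{rem:compare}.

\section{Local reduction of 2-forms}\label{section:local}

\subsection{Preliminaries}

In this paper $M$ is a compact connected oriented surface, possibly with boundary. Smooth means
$C^\infty$, and area forms are positive.

\begin{definition}
A smooth function $F\colon M\to\R$ is \emph{simple Morse} if it has no critical points on $\partial M$,
the critical points of $F$ and of $F|_{\partial M}$ are non-degenerate, and $F$ takes distinct values at
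all these points. We call them the \emph{singular points} of $F$.
\end{definition}

Let $O$ be a singular point. For a suitable sign in $h=\pm(F-F(O))$ there is a positively oriented
chart $(p,q)$ centered at $O$ of one of the following kinds:
\[
\text{centre: } h=p^2+q^2;\qquad \text{saddle: } h=pq;\qquad
\text{boundary: } h=p,\ M=\{p\ge\kappa q^2\},\ \kappa=\pm1 .
\]
Inside $M$ this is the Morse lemma, and at a saddle both signs are allowed. On the boundary, choose the
sign so that $h$ increases inwards, write $h|_{\partial M}=\kappa q^2$ by the Morse lemma on
$\partial M$, extend $q$ to $M$, and put $p=h$. No condition is imposed on an area form. We put
$X=h_p\partial_q-h_q\partial_p$, so that $Xh=0$ and $dh\wedge du=(Xu)\,dp\wedge dq$.

A smooth function of one variable is \emph{flat} if its Taylor series at $0$ vanishes. We need three
facts from calculus.
\begin{itemize}
\item[(W)] An even smooth function of $q$ equals $A(q^2)$ for some smooth $A$ on $\R$ (Whitney
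\cite{W}). Hence every smooth function of $q$ has the form $A(q^2)+qB(q^2)$.
\item[(B)] For any smooth functions $u_0,u_1,\dots$ on a closed square there is a smooth function
$U(p,q,s)$ whose Taylor series at $s=0$ is $\sum u_n(p,q)s^n$ (Borel, see \cite[Theorem 1.2.6]{H}).
\item[(F)] Let $w$ be smooth outside $\{h=0\}$. If $w$ and each of its partial derivatives are
$O(|h|^N)$ for every $N$, then the extension of $w$ by zero is smooth. Indeed, each derivative, extended
by zero, is $O(h^2)$ and so has zero differential at the points of $\{h=0\}$.
\end{itemize}

\begin{lemma}\label{lem:local}
Every $2$-form $\sigma=g\,dp\wedge dq$ can be written near $O$ as
\[
\sigma=a(h)\,dp\wedge dq+dh\wedge du ,
\]
where $a$ and $u$ are smooth, $u|_{\partial M}=0$, and $a(0)=g(O)$.
\end{lemma}

We have to solve $g=a(h)+Xu$. The equality $a(0)=g(O)$ then follows, because at $O$ the field $X$
either vanishes or is tangent to $\partial M$.

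\subsection{Interior singular points}

\begin{proof}[Proof of Lemma~\ref{lem:local} for a centre]
Here $X=2\partial_\theta$ in polar coordinates. Let $R_t$ be the rotation by the angle $t$. By (W), the
average of $g$ over all rotations equals $a(h)$ with $a$ smooth. Integration by parts shows that
$u=\frac1{4\pi}\int_0^{2\pi}t\,(g\circ R_t)\,dt$ satisfies $Xu=g-a(h)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:local} for a saddle]
Here $X=q\partial_q-p\partial_p$. We work in a square $|p|,|q|\le\delta\le1$. Put
\[
u_0=\int_0^q\frac{g(0,t)-g(O)}t\,dt-\int_0^p\frac{g(t,0)-g(O)}t\,dt .
\]
The function $g-g(O)-Xu_0$ vanishes on both axes, so it equals $hg_1$ with $g_1$ smooth. Repeating this
step with $g_1$, and so on, gives constants $a_n$ and smooth functions $u_n,g_N$ with
\[
g=\sum_{n<N}h^n(a_n+Xu_n)+h^Ng_N\qquad\text{for all }N .
\]
By (B), choose $a(s)$ and $U(p,q,s)$ with Taylor series $\sum a_ns^n$ and $\sum u_ns^n$, and put
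$\hat u=U(p,q,pq)$. Since $Xh=0$, the remainder $r=g-a(h)-X\hat u$ equals $h^Nr_N$ with $r_N$ smooth,
for every $N$. Outside the axes the function
\[
w=\int_{\delta\operatorname{sgn}q}^{q}r\Bigl(\frac ht,t\Bigr)\frac{dt}t
 =h^N\int_{\delta\operatorname{sgn}q}^{q}r_N\Bigl(\frac ht,t\Bigr)\frac{dt}t
\]
satisfies $Xw=r$, because $X=q\partial_q$ in the coordinates $(h,q)$. On the interval of integration
$|t|\ge|q|\ge|h|$, so the derivatives of $w$ of order $k$ are $O(|h|^{N-k-1})$. By (F), $w$ extends
smoothly, and we take $u=\hat u+w$.
\end{proof}

\subsection{Singular points on the boundary}

\begin{proof}[Proof of Lemma~\ref{lem:local} for a boundary point]
Here $X=\partial_q$. Extend $g$ smoothly across the boundary and put $U=\int_0^qg(p,t)\,dt$. By (W) we
can write $U(\kappa q^2,q)=A(\kappa q^2)+q\,a(\kappa q^2)$. Then $u=U-A(p)-q\,a(p)$ vanishes on
$\partial M$, and $Xu=g-a(p)$.
\end{proof}

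\section{Global classification of functions}\label{section:global}

\subsection{Reeb graphs}

Let $F$ be simple Morse. A \emph{level} is a connected component of a set $F^{-1}(c)$. The levels form
the \emph{Reeb graph} $\Gamma_F$, with projection $\pi\colon M\to\Gamma_F$ and a function $f$ such that
$F=f\circ\pi$. Its vertices are the levels containing a singular point. The preimage of an open edge is
the product of this edge with a circle or with a segment; the edge is called \emph{solid} or
\emph{dashed}, respectively. Edges are oriented by increasing $f$, and regular levels are oriented as
the boundary of $\{F\le c\}$.

Let $v$ be a vertex. Its level $L=\pi^{-1}(v)$ contains exactly one singular point $O$. For small
$\delta$ and $0<\eps<\delta^2$ define the \emph{core}
\[
K=\{\,|p|\le\delta,\ |q|\le\delta,\ |h|<\eps\,\}\subset M .
\]
It meets the sides of the square in segments, which we call \emph{ports}. There are four ports at a
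saddle, two at a boundary point with $\kappa=-1$, and none otherwise. A port is an entrance or an exit,
according to the direction of $X$.

Outside $K$ the level $L$ consists of regular arcs transverse to $\partial M$. Such an arc is either a
\emph{loop}, joining an exit to an entrance, or a \emph{leg}, joining a port to $\partial M$. For small
$\eps$ the nearby levels fill a \emph{band} $(-\eps,\eps)\times[0,1]$ along each arc, with $h$ as the
first coordinate. The union $V$ of the core and the bands is the preimage of a neighbourhood of $v$.

At a saddle every exit is adjacent to every entrance, so the two ends of a loop bound a quadrant. We
choose the sign of $h$ so that $h<0$ in this quadrant. Table~\ref{table} then lists all possibilities,
numbered as in \cite{K}. For an edge $e$ at $v$, we denote by $J(e)$ the set of bands crossed by its
levels; each of them is crossed once. We call $e$ \emph{lower} or \emph{upper} according as $h<0$ or
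$h>0$ on it.

\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{c|l|l|l|l|l}
Type & Chart & Bands & Lower edges & Upper edges & $n_e$\\ \hline
I & $\kappa=1$ & none & none & d\,$\emptyset$ & \\
II & $\kappa=-1$ & legs $1,2$ & d$\{1\}$, d$\{2\}$ & d$\{1,2\}$ & $1,1;\,0$\\
III & $\kappa=-1$ & loop $1$ & d$\{1\}$ & s$\{1\}$ & $2;\,0$\\
IV & saddle & legs $1,2,3,4$ & d$\{1,2\}$, d$\{3,4\}$ & d$\{2,3\}$, d$\{4,1\}$ & $1,1;\,1,1$\\
V & saddle & legs $1,2$, loop $3$ & d$\{1,2\}$, s$\{3\}$ & d$\{1,2,3\}$ & $1,1;\,2$\\
VI & saddle & loops $1,2$ & s$\{1\}$, s$\{2\}$ & s$\{1,2\}$ & $1,1;\,2$\\
VII & centre & none & none & s\,$\emptyset$ &
\end{tabular}
\caption{Types of vertices. Each edge is shown by its style (d for dashed, s for solid) and its set
$J(e)$. The numbers $n_e$, listed in the order of the edges, appear in \eqref{eq:time}.}
\label{table}
\end{table}

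In types II and IV each edge occupies one sector at $O$. The counterclockwise order of the sectors
gives a cyclic order of the edges.

\begin{definition}
A \emph{Reeb graph} is a finite connected graph $\Gamma$ with solid and dashed edges, together with a
continuous function $f$ which is strictly monotone on edges and injective on vertices. At each vertex
$v$ the edges must be as in a row of Table~\ref{table}, where lower and upper refer to
$s=\pm(f-f(v))$ for a suitable sign. At vertices of types II and IV a cyclic order of the edges is
given, and in type IV lower and upper edges alternate. \emph{Isomorphisms} preserve $f$, the styles of
edges and the cyclic orders.
\end{definition}

\begin{lemma}\label{lem:lift}
Let $F,G$ be simple Morse functions on $M$. Every isomorphism $\phi\colon\Gamma_F\to\Gamma_G$ is induced
by an orientation-preserving diffeomorphism $\Phi$ of $M$ with $G\circ\Phi=F$.
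\end{lemma}

\begin{proof}
At corresponding vertices take charts with the same sign in $h$, and let $\Phi$ be the identity in
these charts. We can arrange that it induces $\phi$ on the adjacent edges. Indeed, at a saddle the
half-turn $(p,q)\mapsto(-p,-q)$ exchanges the lower edges, so we can match these. In all remaining
cases the match is forced by the table or by the cyclic order.

In product coordinates on a band, or over an edge, the required map has the form
$(s,t)\mapsto(s,k(s,t))$ with $k_t>0$. On a band, $k$ is prescribed near the ports. After decreasing
$\eps$, extend $k_t$ to a positive function with $\int_0^1k_t\,dt=1$. This defines $\Phi$ on all the
sets $V$. Over an edge, $k$ is now prescribed for $s$ near the two ends; if the levels are circles
$\R/\mathbb Z$, we lift $k$ to $\R$. The admissible functions $k(s,\cdot)$ form a convex set. So we can
join both prescribed functions to $k=t$ by a partition of unity in $s$.
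\end{proof}

\subsection{The topology of the surface}

Over a dashed edge lie two arcs of $\partial M$. At a vertex, the oriented boundary passes from a dashed
edge to the next dashed edge in the cyclic order; this order is unique if there are at most two such
edges. The closed walks obeying this rule are the \emph{boundary cycles} of the graph. Their number
$\nu(\Gamma_F)$ is the number of components of $\partial M$.

The set $V$ retracts onto $L$, which is homotopy equivalent to a wedge of $l_v$ circles, where $l_v$ is
the number of loops. The rest of $M$ consists of cylinders and of one rectangle for each dashed edge.
Hence the genus of $M$ is the number $g(\Gamma_F)$, where we define
\[
2-2g(\Gamma)-\nu(\Gamma)=\sum_v(1-l_v)-\#\{\text{dashed edges}\}.
\]

\subsection{Periods and measures}

Near a regular level a $2$-form $\sigma$ can be written as $dF\wedge\lambda$. The restriction of
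$\lambda$ to the level is well defined and is denoted by $\sigma/dF$. Its integral over the level is the
\emph{period} of $\sigma$. The period is the density of $\pi_*\sigma$ with respect to $|df|$, so it does
not change if we use $h$ in place of $F$. If $u|_{\partial M}=0$, then all periods of $dF\wedge du$
vanish.

Fix a vertex and take $u$ from Lemma~\ref{lem:local}. Choose $\delta$ small, and a cut-off function
$\rho$ which equals $1$ near $K$ and is supported where the lemma applies. Subtracting
$dh\wedge d(\rho u)$ from $\sigma$ does not change the periods and achieves
\begin{equation}\label{eq:reduced}
\sigma=a(h)\,dp\wedge dq\quad\text{near }K .
\end{equation}
For such a form, let $b_j(s)$ be the integral of $\sigma/dh$ across the band $j$ along $h=s$. It is
smooth on $(-\eps,\eps)$. The period over an edge $e$ at $h=s$ is
\begin{equation}\label{eq:period}
\Pi_e(s)=a(s)\,T_e(s)+\sum_{j\in J(e)}b_j(s),
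\end{equation}
where $T_e$ is the time which the level spends in $K$ under the flow of $X$. We have $T_e=2\sqrt s$ in
type I and $T_e=\pi$ in type VII. A passage through a quadrant of a saddle takes time
$2\ln\delta-\ln|s|$. For $\kappa=-1$, a passage between a port and $\partial M$ takes time
$\delta-\sqrt{|s|}$, and a passage between the ports takes time $2\delta$. Thus in types II--VI
\begin{equation}\label{eq:time}
T_e=-n_e\,\ell(s)+\tau\sum_{j\in J(e)}m_j,\qquad
(\ell,\tau)=\begin{cases}(\sqrt{|s|},\ \delta)&\text{in types II, III},\\
(\ln|s|,\ \ln\delta)&\text{in types IV, V, VI},\end{cases}
\end{equation}
where $m_j=1$ for a leg and $m_j=2$ for a loop.

\begin{definition}\label{def:measured}
A \emph{measured Reeb graph} is a Reeb graph with a measure $\mu$ which has no atoms and whose density
with respect to $|df|$ is smooth and positive on the open edges. Near each vertex we require the
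following, for some functions $a,\theta_e$ smooth near $s=0$ with $a(0)>0$.
\begin{enumerate}[(i)]
\item The density is $2a(s)\sqrt s$ in type I and $\pi a(s)$ in type VII.
\item In types II--VI the density on $e$ is $\theta_e(s)-n_e\,a(s)\,\ell(s)$, and
\begin{equation}\label{eq:balance}
\sum_{e\text{ lower}}\theta_e=\sum_{e\text{ upper}}\theta_e .
\end{equation}
\item In types II and III, $\theta_e(0)>0$ for all $e$.
\end{enumerate}
Isomorphisms must also preserve $\mu$. The graph is \emph{compatible} with a symplectic surface
$(M,\omega)$ if $g(\Gamma)$, $\nu(\Gamma)$ and $\mu(\Gamma)$ are the genus, the number of boundary
components and the area of $M$.
\end{definition}

\begin{proposition}\label{prop:measure}
For any area form $\omega$ and simple Morse function $F$, the graph $(\Gamma_F,f,\pi_*\omega)$ is a
measured Reeb graph. Conversely, every measured Reeb graph arises in this way from some compact connected
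symplectic surface.
\end{proposition}

\begin{proof}
Formulas \eqref{eq:period} and \eqref{eq:time} give the required densities, with
\begin{equation}\label{eq:theta}
\theta_e=\sum_{j\in J(e)}B_j,\qquad B_j=b_j+m_j\tau a .
\end{equation}
Each band belongs to one lower and one upper edge, which gives \eqref{eq:balance}. In types II and III
the number $\theta_e(0)$ is the integral of $\omega/dh$ over an arc of $L$, so it is positive.

Conversely, take a vertex of a measured Reeb graph. Label its edges as in the table, respecting the
cyclic order. We first find functions $B_j$ with $\theta_e=\sum_{j\in J(e)}B_j$. By \eqref{eq:balance}
it is enough to satisfy all these equations but one. In types II, III, VI let $B_j=\theta_e$ for the
lower edge with $J(e)=\{j\}$. In types IV, V put $B_1=0$ and solve successively. For small $\delta$ the
functions $b_j=B_j-m_j\tau a$ are positive near $0$. In types II, III this holds because $B_j(0)>0$ and
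$\tau\to0$, and in types IV--VI because $a(0)>0$ and $\tau\to-\infty$.

Now take the model core with the form $a(h)\,dp\wedge dq$. Attach to its ports, as the table
prescribes, the bands $\{|s|<\eps,\ 0\le t\le b_j(s)\}$ with the form $ds\wedge dt$. The gluing is
smooth and symplectic if we use $h$ and the time of the flow of $X/a(h)$ as coordinates near each port.
In types I and VII there is nothing to attach. By \eqref{eq:period}, the resulting surface $V$, with the
function $F=f(v)\pm h$, has the prescribed periods.

For each open edge take its product with $[0,1]$ or $\R/\mathbb Z$, with the form
$\Pi(f)\,df\wedge dt$, where $\Pi$ is the density of $\mu$. The part of $V$ over this edge has the same
description, with $t$ equal to the time of the Hamiltonian flow of $F$ divided by the period. Gluing
along these parts gives the required surface.
\end{proof}

\begin{remark}\label{rem:compare}
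Table 1 of \cite{K} describes $\mu([v,x])$ in place of the density. One passes between the two
descriptions by the formulas
\[
\int_0^sa(r)\sqrt{|r|}\,dr=\psi(s)\sqrt{|s|},\qquad
\int_0^sa(r)\ln|r|\,dr=\psi(s)\ln|s|-\int_0^s\frac{\psi(r)}r\,dr .
\]
In each formula, smooth $a$ with $a(0)\ne0$ correspond to smooth $\psi$ with $\psi(0)=0\ne\psi'(0)$.
The last integral does not affect \eqref{eq:balance}, since in types IV--VI the sum of the $n_e$ is the
same on both sides. Our definitions differ from those printed in the arXiv version of \cite{K} as
follows.
\begin{enumerate}[(a)]
\item In type II the singular coefficient of the upper edge is printed as $2$. It must be $0$.
\item We state explicitly the positivity conditions in types II and III, the alternation in type IV, and
the injectivity of $f$ on vertices.
\item The genus formula of \cite[Theorem 3.6]{K}, as printed, gives $1$ for the height function on a
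disk. We compute the genus from the Euler characteristic.
\end{enumerate}
These changes are forced: by Proposition~\ref{prop:measure}, our graphs are exactly those which occur.
They concern only the existence parts of the two theorems.
\end{remark}

\subsection{Simple Morse functions up to a symplectomorphism}

\begin{theorem}[{\cite[Theorem 3.13]{K}}]\label{thm:functions}
Let $(M,\omega)$ be a compact connected symplectic surface.
\begin{enumerate}[i)]
\item Two simple Morse functions on $M$ are related by a symplectomorphism if and only if their measured
Reeb graphs are isomorphic. Every isomorphism of the graphs is induced by such a symplectomorphism.
\item The measured Reeb graphs of simple Morse functions on $M$ are exactly those compatible with
$(M,\omega)$.
\end{enumerate}
\end{theorem}

The proof uses two lemmas. The first is the main step of the paper.

\begin{lemma}\label{lem:key}
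If all periods of a $2$-form $\sigma$ on $M$ vanish, then $\sigma=dF\wedge du$ for a smooth function
$u$ with $u|_{\partial M}=0$.
\end{lemma}

\begin{proof}
Over an open edge, integrate $\sigma/dF$ along the levels. Start from the initial points of the levels if
the edge is dashed, and from any smooth section if it is solid. Since the periods vanish, the result
vanishes at the terminal points in the first case and is single-valued in the second. The operator
$u\mapsto dF\wedge du$ commutes with multiplication by functions constant on levels. Using a partition
of unity made of such functions, we see that it is enough to solve the problem on each set $V$.

We may assume \eqref{eq:reduced}. In types I and VII formula \eqref{eq:period} gives $\sigma=0$ on
$K=V$, and we are done. Consider the other types.

\emph{Step 1: we may assume that $a$ and all $b_j$ are flat.} Some $n_e$ is non-zero, so by
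\eqref{eq:period} and \eqref{eq:time} the product $a\ell$ is smooth up to $s=0$ from one side. If the
Taylor series of $a$ had a first non-zero term $cs^k$, the derivative of $a\ell$ of order $k+1$ would be
unbounded. So $a$ is flat. By \eqref{eq:period}, the sum $\sum_{j\in J(e)}b_j$ is then flat for every
$e$. In types II, III, VI the table shows that each $b_j$ is flat.

In types IV and V the chart does not meet $\partial M$, so we may subtract $dh\wedge d(\rho\,c(h))$ from
$\sigma$ for any smooth $c$. This preserves \eqref{eq:reduced} and the periods, and it changes $b_1$ by
$\pm c$. Thus we may assume $b_1=0$, and the table again shows that each $b_j$ is flat.

\emph{Step 2: the solution over the edges extends across $L$.} Define $u$ on $V\setminus L$ by
integration as above, using a port as the section for each solid edge. On a component of
$K\setminus L$ we have
\[
u=a(h)\,T+(\text{a sum of some of the }b_j(h)),
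\]
where $T$ is the time spent in $K$ since the start of the integration. The function $T$ is the sum of a
constant, a multiple of $\ell(h)$, and either $\ln|q|$ (at a saddle) or $q$ (on the boundary). At a
saddle $|q|\ge|h|$. So in both cases $T$ and each of its derivatives are bounded by a power of $1/|h|$.
By Step 1 and (F), $u$ extends smoothly to $K$.

Every point of $L$ outside the interior of $K$ lies in a flow box of the foliation which meets this
interior. In the flow box, $u$ is obtained from its smooth values on a transversal inside $K$ by
integrating the smooth form $\sigma/dF$. So $u$ extends smoothly to $V$. The equation and the boundary
condition hold on $L$ by continuity.
\end{proof}

\begin{lemma}\label{lem:moser}
Let $\omega_0,\omega_1$ be area forms and let $u$ solve \eqref{eq:main}. Then there is a diffeomorphism
$\Psi$ preserving each level of $F$ such that $\Psi^*\omega_1=\omega_0$. If, in addition,
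$d\alpha_i=F\omega_i$ for $i=0,1$ and the form $\alpha_1-\alpha_0+Fu\,dF$ is exact, then
$\Psi^*\alpha_1-\alpha_0$ is exact.
\end{lemma}

\begin{proof}
Put $\omega_t=(1-t)\omega_0+t\omega_1$ and $\alpha_t=(1-t)\alpha_0+t\alpha_1$. Define a vector field
$Y_t$ by $i_{Y_t}\omega_t=u\,dF$. It annihilates $F$ and vanishes on $\partial M$. So its flow $\Psi_t$
exists for $t\in[0,1]$ and preserves each level. By Cartan's formula,
\begin{align*}
\tfrac d{dt}\Psi_t^*\omega_t&=\Psi_t^*(\omega_1-\omega_0+du\wedge dF)=0,\\
\tfrac d{dt}\Psi_t^*\alpha_t&=\Psi_t^*\bigl(\alpha_1-\alpha_0+Fu\,dF+d(\alpha_t(Y_t))\bigr).
\end{align*}
Integrate over $t$ and take $\Psi=\Psi_1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:functions}]
i) A symplectomorphism clearly induces an isomorphism of the graphs. Conversely, lift an isomorphism to a
diffeomorphism $\Phi$ by Lemma~\ref{lem:lift}. The forms $\omega_0=\omega$ and $\omega_1=\Phi^*\omega$
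have equal periods. Lemmas \ref{lem:key} and \ref{lem:moser} give $\Psi$, and $\Phi\circ\Psi$ is the
required symplectomorphism.

ii) We have already seen that the graph of a function on $M$ is compatible with $(M,\omega)$.
Conversely, Proposition~\ref{prop:measure} realizes a compatible graph on a surface with the same genus,
number of boundary components and area as $M$. This surface is symplectomorphic to $M$, by the
classification of surfaces and Moser's theorem: two area forms of equal total area on $M$ are related by
a diffeomorphism (\cite{M}, and \cite{Ba} for non-empty boundary).
\end{proof}

\section{Classification of generic coadjoint orbits}\label{section:orbits}

\subsection{Augmented circulation graphs}

Let $\SDiff(M)$ be the group of symplectomorphisms of $(M,\omega)$; they need not fix $\partial M$
pointwise. The regular dual of its Lie algebra is $\Omega^1(M)/d\Omega^0(M)$, and the coadjoint action is
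by pull-back \cite[Section I.8]{AK}. A coset $[\alpha]$ is \emph{generic} if its vorticity
$F=d\alpha/\omega$ is simple Morse. Besides the measured Reeb graph of $F$, such a coset has two more
invariants.

The first is the function $\C(x)=\int_{\pi^{-1}(x)}\alpha$ on the open solid edges. By Stokes' theorem:
\begin{enumerate}[(C1)]
\item $\C(y)-\C(x)=\int_{[x,y]}f\,d\mu$ if $x$ precedes $y$ on a solid edge;
\item at a vertex of type VI or VII, the limits of $\C$ along the incoming edges and along the outgoing
edges have equal sums.
\end{enumerate}
Any function with these two properties is called a \emph{circulation function}.

Let $\Gamma^d$ be the union of the closed dashed edges. For a dashed edge $e$, let
$\tilde e\subset\partial M$ be the closure of the set of terminal points of its levels. Let
$\tilde\Gamma$ be the union of all arcs $\tilde e$ and all singular levels of types II and IV. The map
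$\pi\colon\tilde\Gamma\to\Gamma^d$ is bijective over the open edges. Its fibre over a vertex is a tree in
types II and IV, and a point in types I, III and V. (In type V both arcs meet at the end of the outgoing
leg.) So this map is a homotopy equivalence. The integrals of $\alpha$ over the cycles of $\tilde\Gamma$
therefore define the second invariant, a class $\xi\in H^1(\Gamma^d;\R)$.

\begin{definition}
An \emph{augmented circulation graph} is a measured Reeb graph together with a circulation function $\C$
and a class $\xi\in H^1(\Gamma^d;\R)$. Isomorphisms must preserve all these data. Compatibility with
$(M,\omega)$ refers to the underlying measured Reeb graph. The graph associated above with a generic
coset is denoted by $\Gamma_{[\alpha]}$.
\end{definition}

\subsection{Coadjoint orbits}

\begin{theorem}[{\cite[Theorem 4.10]{K}}]\label{thm:orbits}
Let $(M,\omega)$ be a compact connected symplectic surface, possibly with boundary. The map
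$[\alpha]\mapsto\Gamma_{[\alpha]}$ gives a bijection from generic coadjoint orbits of $\SDiff(M)$ to
isomorphism classes of augmented circulation graphs compatible with $(M,\omega)$. That is:
\begin{enumerate}[i)]
\item Generic cosets $[\alpha]$ and $[\beta]$ lie in one orbit if and only if $\Gamma_{[\alpha]}$ and
$\Gamma_{[\beta]}$ are isomorphic.
\item Every compatible augmented circulation graph is isomorphic to some $\Gamma_{[\alpha]}$.
\end{enumerate}
\end{theorem}

We fix some notation for both parts. Let $W_v$ be the preimage of the open star of a vertex $v$. It
retracts onto the level $\pi^{-1}(v)$. By Table~\ref{table}, each loop $j$ has a solid edge with
$J(e)=\{j\}$, whose levels are homotopic to this loop. Hence
\begin{itemize}
\item[($*$)] $H_1(W_v)$ has a basis consisting of one level from each solid edge at $v$, except for the
upper edge in types VI and VII.
\end{itemize}
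Over each edge $e$, going from $v$ to $v'$, choose a smooth function $\rho_e$ of $F$ which equals $0$
near $v$ and $1$ near $v'$, and is locally constant near $\{F=0\}$. The form $d\rho_e$ extends by zero
to a closed form on $M$.

\begin{proof}[Proof of Theorem~\ref{thm:orbits}]
i) The graph is clearly an invariant of the orbit. Conversely, let $F$ be the vorticity of $[\alpha]$,
and lift an isomorphism $\Gamma_{[\alpha]}\to\Gamma_{[\beta]}$ to a diffeomorphism $\Phi$ by
Lemma~\ref{lem:lift}. Put
\[
\omega_0=\omega,\qquad\omega_1=\Phi^*\omega,\qquad\alpha_0=\alpha,\qquad\alpha_1=\Phi^*\beta ,
\]
so that $d\alpha_i=F\omega_i$. The isomorphism preserves $\mu$, so Lemma~\ref{lem:key} gives a solution
$u$ of \eqref{eq:main}. Then the form
\[
\gamma=\alpha_1-\alpha_0+Fu\,dF
\]
is closed. The isomorphism also preserves $\C$ and $\xi$, and $u\,dF$ vanishes along the levels and along
$\partial M$. Hence $\gamma$ has zero integral over each regular closed level and each cycle of
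$\tilde\Gamma$.

By ($*$), $\gamma=dP_v$ on $W_v$. Over an edge $e$ from $v$ to $v'$ the difference $c_e=P_v-P_{v'}$ is
constant. The integral of $\gamma$ over a cycle of $\tilde\Gamma$ is the signed sum of the $c_e$ along
its projection. So the cochain $(c_e)$ is a coboundary on $\Gamma^d$. After adding constants to the
$P_v$, we have $c_e=0$ for all dashed edges. The functions $P_v-c_e\rho_e$ fit together into a smooth
function $P$ on $M$, and
\[
\gamma=dP+\sum_{e\text{ solid}}c_e\,d\rho_e=dP+Fz\,dF .
\]
Here $z$ is smooth because each $d\rho_e$ vanishes near $\{F=0\}$. It is constant on levels and
supported over the open solid edges. So $u-z$ is another solution of \eqref{eq:main}, and for this
solution $\gamma$ is exact. By Lemma~\ref{lem:moser}, $\Phi\circ\Psi$ is a symplectomorphism with
$[(\Phi\circ\Psi)^*\beta]=[\alpha]$.

ii) By Theorem~\ref{thm:functions}, the underlying measured Reeb graph comes from a function $F$ on $M$.
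Since $H^2(W_v)=0$, we can write $F\omega=d\alpha_v$ on $W_v$. Adding a closed form, we make the
integrals of $\alpha_v$ over the basis ($*$) equal to the values of $\C$. Both $\C$ and the circulation
of $\alpha_v$ satisfy (C1), and (C2) at $v$. So they agree on all solid edges at $v$.

Over an edge $e$ from $v$ to $v'$, the form $\alpha_{v'}-\alpha_v$ is closed and has zero integral over
closed levels. So it equals $dQ_e$ for some function $Q_e$. The forms $\alpha_v+d(\rho_eQ_e)$ fit
together into a form $\alpha$ on $M$ with vorticity $F$ and circulation $\C$. Finally, adding
$\sum_{e\text{ dashed}}c_e\,d\rho_e$ to $\alpha$ preserves $F$ and $\C$, and adds the class of the
cochain $(c_e)$ to the invariant in $H^1(\Gamma^d;\R)$. A suitable choice of the $c_e$ makes this
invariant equal to $\xi$.
\end{proof}

\section{Conclusion}\label{section:conclusion}

All the analysis in the classification is contained in Lemmas \ref{lem:local} and \ref{lem:key}. The
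period formula \eqref{eq:period} serves three purposes: it gives the asymptotics of the measure, it
realizes any measure with these asymptotics, and it shows that the obstructions to solving
\eqref{eq:main} are flat.

The symplectomorphism $\Phi\circ\Psi$ is isotopic to $\Phi$, which can be any orientation-preserving
smooth lift of the isomorphism of graphs. This may be useful for the classification problems, raised in
\cite{K}, for the identity component of $\SDiff(M)$ and for the group of Hamiltonian diffeomorphisms. We
do not address them here.

\end{document}
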